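\documentclass[twocolumn,epjc3]{svjour3}
\usepackage{amsmath}
\journalname{Eur. Phys. J. C}
\begin{document}

\title{A chiral sum rule for localized direct CP violation in $B^\pm\to\pi^+\pi^-\pi^\pm$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study the localized CP asymmetries of $B^\pm\to\pi^+\pi^-\pi^\pm$ near the $\rho^0(770)$, separately for positive and negative $\cos\theta$. In the chiral and heavy quark limits we derive a sum rule: the $\pi^+\pi^-$ partial waves at zero invariant mass add up to the $B^\pm\to\pi^\pm\pi^0$ amplitude divided by the pion decay constant. Their QCD penguin parts therefore add up to zero, for any form factors and any strong phases. When the sum rule is saturated with the lowest waves and continued to the $\rho^0$ region by $\pi\pi$ unitarity, the CP violating $S$-$P$ interference is fixed by two branching ratios and a weak phase shift, which we take from $\rho$-$\omega$ mixing. No $B$ meson form factor or effective color number enters, and nothing is fitted to the asymmetries being calculated. For the four LHCb sectors we estimate $+0.20\,(+0.34)$, $-0.27\,(-0.27)$, $-0.09\,(-0.09)$ and $+0.09\,(+0.13)$ without (with) the $f_2(1270)$ tail. The measured values are $+0.302$, $-0.244$, $-0.076$ and $+0.055$. All four signs are reproduced for every parameter set considered. The magnitudes are uncertain at the level of 50\%.
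\end{abstract}

\section{Introduction}

Direct CP violation needs both the weak phase of the Cabibbo-Kobayashi-Maskawa matrix \cite{CKM} and a strong phase. In two-body $B$ decays the strong phase is hard to calculate. In three-body decays a large part of it comes from $\pi\pi$ scattering, which is well known. The difficulty then lies in the amplitudes for producing the pion pair in its different partial waves.

The LHCb Collaboration measured the CP asymmetry of $B^\pm\to\pi^+\pi^-\pi^\pm$ in four sectors around the $\rho^0$ peak \cite{LHCb14}. It reaches 30\%, and it changes sign both across the peak and with the sign of $\cos\theta$, where $\theta$ is the angle between the two like-sign pions in the rest frame of the low-mass $\pi^+\pi^-$ pair. An amplitude analysis attributed this pattern to $S$-$P$ interference \cite{LHCbL,LHCbD}. The asymmetry of $B^\pm\to\rho^0\pi^\pm$ itself is only $-0.004\pm0.019$ \cite{LHCb22}.

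Wang, Zhang, Wang and Guo \cite{Wang} calculated the localized asymmetry generated by $\rho$-$\omega$ mixing \cite{mix}. With naive factorization and five form factor models they obtained values from $-0.0752$ to $-0.0290$ for $\pi^+\pi^-$ masses between 0.750 and 0.800\,GeV. They left the asymmetries at positive and negative $\cos\theta$ as an open problem. The mixing was recently reconsidered in perturbative QCD \cite{GLZ}.

Many authors have added an $S$ wave, with its strength or phase treated as adjustable \cite{Ded,ZGY,Nog,Klein,Wei}. Cheng \cite{Cheng} obtained the observed interference pattern in QCD factorization, using a decay constant and a transition form factor for the $f_0(500)$ together with parameters for power corrections. Heuser et al.\ \cite{Heuser} described the $\pi\pi$ interaction in $B^\pm\to K^\pm\pi^+\pi^-$ dispersively and fitted separate source constants for the partial waves. To our knowledge, none of these treatments uses a symmetry to determine the $S$-wave source from the $P$-wave source.

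In this paper we show that chiral symmetry relates these sources. Our starting point is the soft-pion theorem, long used for kaon decays \cite{soft}. Suzuki \cite{Suzuki} applied it to three-body $B$ decays, including $B^+\to\pi^+\pi^-\pi^+$, and pointed out that a physical slow pion is far from the limit in which it holds. Soft-pion theorems are also known for two-pion distribution amplitudes \cite{Polyakov} and for factorized $B$ decay amplitudes \cite{GP}. What we add is the partial-wave sum rule, Eq.~(\ref{sr}), its CP-odd consequence, Eq.~(\ref{odd}), and the resulting formula for the localized asymmetry, Eq.~(\ref{main}). We will see that this formula gives the signs and approximate sizes of all four sector asymmetries.

In Sect.~2 we derive the sum rule and calculate the asymmetries. In Sect.~3 we extract the input parameters from data. Section~4 contains our conclusions and a discussion of the approximations.

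\section{CP violation in $B^\pm\to\pi^+\pi^-\pi^\pm$ near the $\rho^0$}

For $B^\pm\to\pi^\pm(p_1)\pi^\pm(p_2)\pi^\mp(p_3)$, let $s=(p_1+p_3)^2$ be the low invariant mass squared, and define
\begin{equation}
z=-\cos\theta,\quad q=\sqrt{s/4-m_\pi^2},\quad v=2q/\sqrt s .
\end{equation}
At $z=1$ the unlike-sign pion has its lowest energy in the $B$ rest frame. In the band $s\ll m_B^2$ we expand the amplitude in Legendre polynomials:
\begin{equation}\label{pw}
f^\pm(s,z)=\sum_l g_l^\pm(s)\,v^lP_l(z).
\end{equation}
The localized asymmetry of a region is
\begin{equation}
A=\frac{N^--N^+}{N^-+N^+},\quad
N^\pm\propto\int q\,|f^\pm|^2\,\mathrm d\sqrt s\,\mathrm dz ,
\end{equation}
where terms of order $s/m_B^2$ are dropped.

Sectors I and III of Ref.~\cite{LHCb14} have $0.47<\sqrt s<0.77$\,GeV, and sectors II and IV have $0.77<\sqrt s<0.92$\,GeV. In I and II $\cos\theta>0$, while in III and IV $\cos\theta<0$. With $N_i=N_i^++N_i^-$, we also define
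\begin{equation}
Y=\frac{A_{\rm I}N_{\rm I}-A_{\rm III}N_{\rm III}}{N_{\rm I}+N_{\rm III}}
-\frac{A_{\rm II}N_{\rm II}-A_{\rm IV}N_{\rm IV}}{N_{\rm II}+N_{\rm IV}} .
\end{equation}
This is the step across the peak of a forward-backward CP asymmetry like that of Ref.~\cite{Wei}. If only $\rho^0$ and $\omega$ contribute, then $|f^\pm|^2\propto z^2$ and $Y=0$ for any mixing amplitude. The data give $Y=0.26\pm0.03$.

\subsection{The effective Hamiltonian}

We use the standard Hamiltonian, with the operator basis of Ref.~\cite{Wang}:
\begin{equation}
\mathcal H=\frac{G_F}{\sqrt2}\Big[\lambda_u\sum_{i=1}^2c_iO_i^u-\lambda_t\sum_{i=3}^{10}c_iO_i\Big]+\mathrm{H.c.},
\end{equation}
where $\lambda_p=V_{pb}V_{pd}^*$. The charm current-current operators and the chromomagnetic operator may be added without changing the argument. We drop $O_7$ and $O_8$, whose coefficients are below $4\times10^{-4}$ in magnitude.

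Let $Q_L^a$ and $Q_R^a$ generate $SU(2)_L\times SU(2)_R$, so that the isospin and axial charges are $I^a=Q_R^a+Q_L^a$ and $Q_5^a=Q_R^a-Q_L^a$. Right-handed light quarks occur only in the flavor singlet currents of $O_5$ and $O_6$. Hence $[Q_R^a,\mathcal H]=0$, that is,
\begin{equation}\label{comm}
[Q_5^a,\mathcal H]=-[I^a,\mathcal H].
\end{equation}

We will also need the quantity
\begin{equation}
T^\pm=A(B^\pm\to\pi^\pm\pi^0)/F,\qquad F=92.2\,\mathrm{MeV}.
\end{equation}
The state $\pi^\pm\pi^0$ has isospin 2 and cannot be reached by QCD penguins, which have $\Delta I=1/2$ \cite{GL}. Apart from a small electroweak penguin term, $T^\pm=T\mathrm e^{\pm\mathrm i\gamma}$.

\subsection{Formalism}

In this subsection $m_u=m_d=0$. The soft-pion theorem \cite{soft} states that, for an operator $O$,
\begin{equation}\label{spt}
\lim_{p_3\to0}\langle b\,\pi^-(p_3)|O|a\rangle=\frac{\xi}{\sqrt2F}\langle b|O'|a\rangle+\text{poles}.
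\end{equation}
Here $O'=[Q_5^+,O]$, $Q_5^+=\int\mathrm d^3x\,u^\dagger\gamma_5d$, and $\xi$ is a conventional phase. The pole terms describe emission of the pion from an external line.

For $B^+\to\pi^+\pi^+\pi^-$ there are no such terms. Emission of a $\pi^-$ from the $B^+$ would need a doubly charged bottom meson, so even the $B^*$ pole is absent. Emission from a final pion would need a three-pion vertex, which $G$ parity forbids.

Now $I^+|B^+\rangle=0$ and $I^-|\pi^+\pi^+\rangle=\sqrt2\,(|\pi^0\pi^+\rangle+|\pi^+\pi^0\rangle)$. Equation~(\ref{comm}) therefore gives
\begin{equation}\label{iso}
\langle\pi^+\pi^+|\mathcal H'|B^+\rangle=-2\sqrt2\,A(B^+\to\pi^+\pi^0).
\end{equation}
We choose phases so that $\xi=-1$. The full amplitude then tends to $2T^+$ as $p_3\to0$. This is the analogue of the $K\to3\pi$ relation \cite{soft,Suzuki}, and we do not claim it as new.

At $p_3=0$ both $\pi^+\pi^-$ masses vanish and two resonance bands overlap. We need a statement about a single band, which we obtain from the heavy quark limit. For two low-mass systems $X_1$ and $X_2$ moving back to back, the leading amplitude has the factorized form \cite{BBNS,BPRS,KMV,Klein}
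\begin{align}
\langle X_1X_2|\mathcal H|B\rangle=\sum_j\big[&\langle X_1|J_j|B\rangle\langle X_2|K_j|0\rangle\nonumber\\
&+(X_1\leftrightarrow X_2)\big].\label{fact}
\end{align}
The $J_j$ are heavy-to-light currents, including those for spectator scattering, and the $K_j$ are light-quark bilinears on the light cone. The sum includes convolutions with short-distance coefficients which do not depend on the hadrons. The chirally enhanced scalar penguin term has the same form.

We use Eq.~(\ref{fact}), but not the value of any coefficient or matrix element in it. The coefficients are calculated with massless light quarks, so the matching respects chiral symmetry. Thus Eq.~(\ref{fact}) also holds for $\mathcal H'$, with $J_jK_j$ replaced by $J_j'K_j+J_jK_j'$.

Take $X_1=\pi^+_1\pi^-$ and $X_2=\pi_2^+$, and apply Eq.~(\ref{spt}) to the factor which contains the $\pi^-$. Pole terms are absent for the same reasons as before. At $s=0$ the two pions in $X_1$ are collinear, and the $\pi^-$ carries the momentum fraction $(1-z)/2$. The soft limit is therefore $z\to1$, and
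\begin{align}
f^+(0,1)&=-\frac{W}{\sqrt2F},\label{band}\\
W&=\sum_j\big[\langle\pi_1^+|J_j'|B^+\rangle\langle\pi_2^+|K_j|0\rangle\nonumber\\
&\qquad\quad+\langle\pi_2^+|J_j|B^+\rangle\langle\pi_1^+|K_j'|0\rangle\big].\nonumber
\end{align}
Next apply Eq.~(\ref{fact}) to $\langle\pi_1^+\pi_2^+|\mathcal H'|B^+\rangle$. Two of the four terms form $W$, and the other two follow from $W$ by $p_1\leftrightarrow p_2$. This exchange is a rotation in the $B$ rest frame and leaves $W$ unchanged. The matrix element is thus $2W$, and Eq.~(\ref{iso}) gives $W=-\sqrt2FT^+$. So $f^+(0,1)=T^+$, and the CP conjugate argument gives $f^-(0,1)=T^-$. Since $v=1$ and $P_l(1)=1$, we arrive at the sum rule
\begin{equation}\label{sr}
\sum_l g_l^\pm(0)=\frac{A(B^\pm\to\pi^\pm\pi^0)}{F}.
\end{equation}
If the Legendre series does not converge at $z=1$, its Abel sum is meant.

Factorization can be replaced by the isobar assumption used in amplitude analyses. If the amplitude is the sum of Eq.~(\ref{pw}) and its image under $p_1\leftrightarrow p_2$, the two terms are equal at $p_3=0$, and each must be $T^\pm$.

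Write $g_l^\pm(0)=t_l\mathrm e^{\pm\mathrm i\gamma}+\hat p_l$ and neglect electroweak penguins. Equation~(\ref{sr}) then splits into
\begin{equation}\label{split}
\sum_l t_l=T,\qquad\sum_l\hat p_l=0 .
\end{equation}
Dividing Eq.~(\ref{sr}) by $g_1^\pm(0)$ and subtracting the results for the two charges, we find at $s=0$
\begin{equation}\label{odd}
\sum_{l\ne1}\Big(\frac{g_l^-}{g_1^-}-\frac{g_l^+}{g_1^+}\Big)
=-\frac{2\mathrm i\,T\hat p_1\sin\gamma}{g_1^+g_1^-}.
\end{equation}
The ratios on the left govern the interference of the other waves with the $P$ wave. The right side contains no sine of a strong phase. A penguin in the $P$ wave therefore forces CP violation in this interference, even when the $P$-wave rate asymmetry, which is proportional to $\mathrm{Im}(t_1\hat p_1^*)$, vanishes.

Naive factorization illustrates the cancellation. For $B^-$ at $s=0$ and $z=1$ there are three terms. In units of $G_Fm_B^2F_1^{B\pi}(0)/\sqrt2$ they are
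\begin{align}
B\to\pi\pi\text{ transition:}&\quad\lambda_ua_1-\lambda_t(a_4-r_\chi a_6),\nonumber\\
\text{vector current:}&\quad\lambda_ua_2+\lambda_ta_4,\nonumber\\
\text{scalar density:}&\quad-\lambda_tr_\chi a_6,\label{nf}
\end{align}
where the $a_i$ are the usual combinations of Wilson coefficients and $r_\chi=2m_\pi^2/[m_b(m_u+m_d)]$. The sum is $\lambda_u(a_1+a_2)$, which is $T^-$ in these units. The third term is a pure $S$ wave and is missing when only $\rho^0$ and $\omega$ are kept.

\subsection{Calculational details}

Going from $s=0$ to the $\rho^0$ region requires further approximations. Elastic unitarity makes each wave the product of an Omn\`es function \cite{Omnes} and a source with no elastic cut; see Ref.~\cite{Heuser} for its use in this context. We restore the pion mass and assume the following.

(i) The $S$-wave source is constant. The $S$ wave is isoscalar, since neither factor in Eq.~(\ref{fact}) can produce a pair with isospin 2.

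(ii) Let $C^\pm$ be the coefficient of the $\rho^0$ resonance. The $P$ wave and the waves with $l\ge3$ contribute $nC^\pm$ to Eq.~(\ref{sr}), where $n$ is real and the same for both charges.

(iii) The $D$ wave is either omitted (Model 1) or given by the $f_2(1270)$ pole (Model 2).

The amplitude near the peak is then
\begin{align}
f^\pm=C^\pm\big[&w^\pm u_0+z\,u_1(1+\eta^\pm G)\nonumber\\
&+d^\pm u_2P_2(z)\big],\label{amp}
\end{align}
where $u_0$ is the $S$-wave Omn\`es function, $u_0(0)=1$, and
\begin{align}
u_1&=\frac{v\,m_\rho^2}{m_\rho^2-s-\mathrm im_\rho\Gamma_\rho(q/q_\rho)^3m_\rho/\sqrt s},\\
u_2&=\frac{v^2m_{f_2}^2}{m_{f_2}^2-s},\quad
G=\frac1{m_\omega-\sqrt s-\mathrm i\Gamma_\omega/2}.
\end{align}
Here $q_\rho=q(m_\rho^2)$, and the phases of $u_0$ and $u_1$ are the $\pi\pi$ phase shifts $\delta_0$ and $\delta_1$. The term $\eta^\pm G$ is the $\rho$-$\omega$ mixing of Ref.~\cite{Wang}. It is negligible at $s=0$.

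For $\delta_0$ we use $q\cot\delta_0=b_0-b_1q^2$, whose Omn\`es function is
\begin{equation}
u_0=\frac{b_0+b_1m_\pi^2+m_\pi}{b_0-b_1q^2-\mathrm iq}.
\end{equation}
Indeed, this function has the phase $\delta_0$ on the cut and equals 1 at $s=0$, where $q=\mathrm im_\pi$. For positive $b_0$ and $b_1$ it has no zero or pole with $\mathrm{Im}\,q\ge0$. The values $\delta_0=39.2^\circ$ at the kaon mass and $82.3^\circ$ at 0.8\,GeV \cite{CGL} give $b_0=0.340$\,GeV and $b_1=2.06\,\mathrm{GeV}^{-1}$. As a check, $6u_0'(0)=0.63\,\mathrm{fm}^2$, while the mean square scalar radius of the pion is $0.61\pm0.04\,\mathrm{fm}^2$ \cite{CGL}.

Following the measurement of Ref.~\cite{LHCb22} we set $|C^+|=|C^-|=C$, and we define
\begin{equation}\label{def}
T^\pm/C^\pm=\tau\,\mathrm e^{\mathrm i(\delta\mp\Delta)}.
\end{equation}
Here $\Delta$ is the shift of the weak phase of $B\to\rho^0\pi$ caused by its penguin amplitude. The angle $\delta$ is a strong phase between two tree-dominated amplitudes, and it vanishes at lowest order in factorization. The sum rule now determines the $S$ wave:
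\begin{equation}\label{w}
w^\pm=\tau\,\mathrm e^{\mathrm i(\delta\mp\Delta)}-n-d^\pm .
\end{equation}

In Model 1 we have $w^--w^+=2\mathrm i\tau\mathrm e^{\mathrm i\delta}\sin\Delta$ and $|w^-|^2-|w^+|^2=4n\tau\sin\Delta\sin\delta$. Apart from the narrow $\omega$ term, this gives
\begin{align}
|f^-|^2&-|f^+|^2=4C^2\tau\sin\Delta\,\big[\,n|u_0|^2\sin\delta\nonumber\\
&+\cos\theta\,|u_0u_1|\sin(\delta_0-\delta_1+\delta)\big].\label{main}
\end{align}
The constant $n$ has dropped out of the term odd in $\cos\theta$, whose strength is simply $\tau\sin\Delta$. This term changes sign where $\delta_1-\delta_0=\delta$. For $\delta=0$ that happens at $\sqrt s=0.76$\,GeV, and the zero moves by only 1.5\,MeV per degree of $\delta$. For $\Delta>0$ and small $\delta$, the signs in sectors I to IV are $(+,-,-,+)$.

For the integrated asymmetries we define, in a mass interval $m_1<\sqrt s<m_2$,
\begin{equation}
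I_{ll'}=\int q\,u_lu_{l'}^*\,\mathrm d\sqrt s,\qquad
I_\omega=\int h\,G\,\mathrm d\sqrt s,
\end{equation}
with $h=q|u_1|^2$. Since $|G|^2=2\,\mathrm{Im}\,G/\Gamma_\omega$, mixing replaces $I_{11}$ by
\begin{equation}
I_{11}^\pm=I_{11}+2\,\mathrm{Re}(\eta^\pm I_\omega)+2|\eta^\pm|^2\,\mathrm{Im}\,I_\omega/\Gamma_\omega .
\end{equation}
We keep the $\omega$ only in this term. Integrating $|f^\pm|^2$ over the half range with $\mathrm{sign}\,z=\sigma$, we obtain
\begin{align}
N^\pm_\sigma\propto{}&|w^\pm|^2I_{00}+\tfrac13I_{11}^\pm+\tfrac15|d^\pm|^2I_{22}\nonumber\\
&+\sigma\,\mathrm{Re}\big(w^\pm I_{01}+\tfrac14d^\pm I_{21}\big).\label{N}
\end{align}
Sectors I and II have $\sigma=-1$, and sectors III and IV have $\sigma=+1$.

\subsection{Numerical results}

\begin{table}[t]
\centering
\caption{The line shapes at the integration nodes. $\sqrt s$ and $q$ are in GeV, and the phases are in degrees.}
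\label{nodes}
\begin{tabular}{ccccccc}
\hline\hline
$\sqrt s$&$q$&$|u_0|$&$\delta_0$&$|u_1|$&$\delta_1$&$u_2$\\
\hline
0.47&0.189&1.591&35.4&1.269&4.1&0.749\\
0.52&0.219&1.595&42.3&1.523&6.6&0.854\\
0.57&0.248&1.589&49.4&1.866&10.5&0.950\\
0.62&0.277&1.569&56.6&2.373&16.6&1.044\\
0.67&0.305&1.533&63.9&3.180&27.7&1.141\\
0.72&0.332&1.482&71.2&4.370&49.3&1.247\\
0.77&0.359&1.418&78.2&4.919&85.9&1.366\\
0.82&0.386&1.343&85.0&3.761&118.3&1.507\\
0.87&0.412&1.261&91.3&2.614&135.7&1.677\\
0.92&0.438&1.176&97.2&1.907&144.8&1.892\\
\hline\hline
\end{tabular}
\end{table}

\begin{table*}[t]
\centering
\caption{The integrals $I_{ll'}$ in GeV$^2$ and $I_\omega$ in GeV. The last line uses the nodes 0.750, 0.775 and 0.800\,GeV and is needed only for the angle-integrated asymmetry.}
\label{ints}
\begin{tabular}{ccccccc}
\hline\hline
$\sqrt s$ (GeV)&$I_{00}$&$I_{11}$&$I_{22}$&$I_{01}$&$I_{21}$&$I_\omega$\\
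\hline
0.47--0.77&0.196&0.842&0.099&$0.320+0.161\mathrm i$&$0.194-0.167\mathrm i$&$16.7+2.6\mathrm i$\\
0.77--0.92&0.101&0.658&0.156&$0.205-0.133\mathrm i$&$-0.152-0.241\mathrm i$&$-9.8+22.7\mathrm i$\\
0.75--0.80&0.036&0.413&0.034&--&--&$7.2+22.6\mathrm i$\\
\hline\hline
\end{tabular}
\end{table*}

\begin{table*}[t]
\centering
\caption{Localized CP asymmetries from Eqs.~(\ref{w}) and (\ref{N}) with $\tau=1.11$. The first line of each model uses the central parameters. In each line $n$ is fixed by Eq.~(\ref{fb}). Experimental errors are added in quadrature.}
\label{res}
\begin{tabular}{lcccccccc}
\hline\hline
&$\Delta$&$\delta$&$n$&$A_{\rm I}$&$A_{\rm II}$&$A_{\rm III}$&$A_{\rm IV}$&$Y$\\
\hline
Model 1&$13.5^\circ$&$0$&0.64&$+0.20$&$-0.27$&$-0.09$&$+0.09$&0.26\\
&$9.2^\circ$&$0$&0.67&$+0.14$&$-0.19$&$-0.06$&$+0.06$&0.18\\
&$17.8^\circ$&$0$&0.61&$+0.25$&$-0.34$&$-0.11$&$+0.11$&0.33\\
&$13.5^\circ$&$+10^\circ$&0.61&$+0.27$&$-0.20$&$-0.09$&$+0.07$&0.25\\
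&$13.5^\circ$&$-10^\circ$&0.63&$+0.08$&$-0.30$&$-0.07$&$+0.10$&0.25\\
\hline
Model 2&$13.5^\circ$&$0$&0.76&$+0.34$&$-0.27$&$-0.09$&$+0.13$&0.34\\
&$9.2^\circ$&$0$&0.79&$+0.28$&$-0.20$&$-0.07$&$+0.10$&0.27\\
&$17.8^\circ$&$0$&0.72&$+0.39$&$-0.34$&$-0.10$&$+0.15$&0.40\\
&$13.5^\circ$&$+10^\circ$&0.71&$+0.40$&$-0.16$&$-0.08$&$+0.11$&0.32\\
&$13.5^\circ$&$-10^\circ$&0.76&$+0.24$&$-0.35$&$-0.09$&$+0.14$&0.34\\
\hline
LHCb \cite{LHCb14}&&&&$+0.302(31)$&$-0.244(40)$&$-0.076(21)$&$+0.055(25)$&0.26(3)\\
\hline\hline
\end{tabular}
\end{table*}

We use $m_\pi=139.6$, $m_\rho=775.3$, $\Gamma_\rho=149$, $m_\omega=782.7$, $\Gamma_\omega=8.68$, $m_{f_2}=1275.5$ and $\Gamma_{f_2}=187$, all in MeV. Table~\ref{nodes} lists the line shapes. Simpson's rule below 0.77\,GeV and the three-eighths rule above it give the integrals in Table~\ref{ints}. For $I_\omega$ we first subtract the narrow pole:
\begin{align}
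I_\omega\simeq{}&h_\omega\ln\frac{m_\omega-m_1-\mathrm i\Gamma_\omega/2}{m_\omega-m_2-\mathrm i\Gamma_\omega/2}\nonumber\\
&+\int\frac{h-h_\omega}{m_\omega-\sqrt s}\,\mathrm d\sqrt s ,
\end{align}
where $h_\omega=8.17$\,GeV is the value of $h$ at the $\omega$ mass. The same subtraction shows that the omitted interference of the $\omega$ with the $S$ wave is below 5\% of $|I_{01}|$ in both wide intervals.

The parameters $\tau=1.11\pm0.08$, $\Delta=(13.5\pm4.3)^\circ$, $\eta^\pm$ and $d^\pm$ are obtained in Sect.~3. We take $\delta=0$ and vary it by $\pm10^\circ$ to show its effect.

The constant $n$ mainly affects the denominators of the asymmetries, and we fix it from charge-summed data. The yields in sectors I to IV are 2629, 1653, 5204 and 4476 \cite{LHCb14}. Ignoring acceptance effects, we require
\begin{equation}\label{fb}
\frac{N_{\rm III}+N_{\rm IV}-N_{\rm I}-N_{\rm II}}{N_{\rm I}+N_{\rm II}+N_{\rm III}+N_{\rm IV}}=0.387 .
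\end{equation}
This is a quadratic equation for $n$, and we take the root for which the $\rho^0$ dominates the rate.

As an example, consider Model 1 with central parameters. Equation~(\ref{fb}) gives $n=0.64$ and $w^\pm=0.436\mp0.259\,\mathrm i$. Equation~(\ref{N}) then gives, below and above 0.77\,GeV respectively,
\begin{equation}
A=\frac{-0.0003-0.0416\sigma}{0.350+0.140\sigma},\quad
\frac{-0.0062+0.0346\sigma}{0.242+0.089\sigma}.
\end{equation}
In each numerator the first term is the $\rho$-$\omega$ effect studied in Ref.~\cite{Wang}. The second, much larger term is the one required by the sum rule.

Table~\ref{res} shows the results. Every line has the observed signs. The step $Y$ lies between 0.18 and 0.40, compared with the measured $0.26\pm0.03$ and with zero for $\rho$-$\omega$ mixing alone. The asymmetries are larger in magnitude for $\cos\theta>0$, mainly because the CP-even interference is destructive there. With central parameters, Model 1 underestimates $A_{\rm I}$ and Model 2 overestimates $A_{\rm IV}$, each by about three experimental standard deviations. The other entries of these two lines lie within about 1.3 standard deviations of the measured sector asymmetries.

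In the window $0.750<\sqrt s<0.800$\,GeV the angle-integrated asymmetry is $-0.036$ in Model 1 and $-0.010$ in Model 2. The value extracted from the data in Ref.~\cite{Wang} is $-0.029\pm0.029$. This is only a consistency check, because our $\omega$ phases come from the same region.

In the two wide intervals the angle-integrated asymmetries are $(-0.001,-0.026)$ in Model 1 and $(+0.055,+0.021)$ in Model 2. The data give $(+0.051\pm0.017,-0.026\pm0.020)$ \cite{Wang}. These small quantities depend on the $D$ wave and on $\delta$, and we do not predict them reliably.

\section{Extraction of $\tau$ and $\Delta$ from data}

\subsection{Formalism}

Near the $\rho^0$ pole the amplitude is the product of $A(B\to\rho^0\pi)$, the propagator and the decay vertex $2g_\rho qz$. Comparison with Eq.~(\ref{amp}) gives $C=g_\rho|A(B\to\rho^0\pi)|/m_\rho$, where $\Gamma_\rho=g_\rho^2q_\rho^3/(6\pi m_\rho^2)$. Including the two-body phase space, we have
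\begin{equation}\label{tau}
\tau=\frac{m_\rho}{g_\rho F}\sqrt{\Big(1-\frac{m_\rho^2}{m_B^2}\Big)\frac{BR(B^+\to\pi^+\pi^0)}{BR(B^+\to\rho^0\pi^+)}} .
\end{equation}

The sign of $\Delta$ follows from factorization. For equal factorized matrix elements in the first two lines of Eq.~(\ref{nf}),
\begin{equation}
\frac{C^-}{T^-}\propto1+\frac{\lambda_t}{\lambda_u}\,\frac{r_\chi a_6}{a_1+a_2},
\end{equation}
with a positive constant of proportionality. Since $a_6<0$ and $\mathrm{Im}(\lambda_t/\lambda_u)>0$, we find $\Delta>0$. The typical values $r_\chi a_6=-0.06$, $a_1+a_2=1.2$ and $\lambda_t/\lambda_u\simeq2.3\,\mathrm i$ give $\Delta\simeq7^\circ$.

Leading-order factorization is known to underestimate penguin amplitudes \cite{Cheng}, so we take the size of $\Delta$ from data. The mixing parameter in Eq.~(\ref{amp}) is
\begin{equation}
\eta^\pm=-\frac{\tilde\Pi_{\rho\omega}}{2m_\omega}\,\frac{A(B^\pm\to\omega\pi^\pm)}{A(B^\pm\to\rho^0\pi^\pm)},
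\end{equation}
where $\tilde\Pi_{\rho\omega}$ is the CP-even mixing amplitude.

There are two main penguin amplitudes, with the spectator quark in the pion or in the vector meson. Their difference enters $\rho^0\pi$ and their sum enters $\omega\pi$. They are nearly opposite, as proposed by Lipkin \cite{Lipkin} and found in QCD factorization \cite{BN} and in flavor fits \cite{Chiang}. We therefore neglect the penguin amplitude of $B\to\omega\pi$. That decay then has the same weak phase as $T^\pm$, and Eq.~(\ref{def}) gives
\begin{equation}\label{Delta}
2\Delta=\arg\eta^--\arg\eta^+ .
\end{equation}
In this approximation one angle controls both the narrow $\rho$-$\omega$ asymmetry and the broad $S$-$P$ asymmetry.

The moduli of $\eta^\pm$ and $d^\pm$ follow from the fit fractions $\mathcal F_R$. Let $C_R$ be the coefficient of a resonance of spin $l$, normalized as in Eq.~(\ref{amp}). In the narrow width approximation,
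\begin{align}
\mathcal F_R&\propto|C_R|^2\,\frac{v^{2l+1}}{2l+1}\Big(1-\frac{m_R^2}{m_B^2}\Big)\frac{m_R^3}{\Gamma_R},\label{ff}\\
|\eta|^2&=\frac{\Gamma_\rho\Gamma_\omega}{4}\,\frac{\mathcal F_\omega}{\mathcal F_\rho}.
\end{align}

\subsection{Numerical results}

The branching ratios of $B^+\to\pi^+\pi^0$ and $B^+\to\rho^0\pi^+$ are $(5.31\pm0.26)\times10^{-6}$ and $(8.3\pm1.2)\times10^{-6}$ \cite{PDG}. With $g_\rho=5.97$, Eq.~(\ref{tau}) gives $\tau=1.11\pm0.08$.

The isobar fit of Ref.~\cite{LHCbL} has $\omega$ phases of $(-19\pm6\pm1)^\circ$ for $B^+$ and $(+8\pm6\pm1)^\circ$ for $B^-$. Treating the errors as uncorrelated, we obtain
\begin{equation}
\Delta=(13.5\pm4.3)^\circ,\qquad\tau\sin\Delta=0.26\pm0.08 .
\end{equation}
The other two $S$-wave descriptions of Ref.~\cite{LHCbL} both give a central value of $11.5^\circ$. LHCb does not present this phase difference as evidence for CP violation. The fit uses the same data set as Ref.~\cite{LHCb14}, but we use none of its $S$-wave parameters.

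The fit fractions of $\rho^0$, $\omega$ and $f_2$ are 55.5\%, 0.50\% and 9.0\%. They give
\begin{equation}
\eta^\pm=1.7\,\mathrm{MeV}\times\mathrm e^{\mathrm i(-5.5^\circ\mp\Delta)}
\end{equation}
and a CP-averaged modulus of 0.27 for $d^\pm$. The $f_2$ has the asymmetry 0.468 and the phases $\phi^+=5^\circ$ and $\phi^-=53^\circ$. The LHCb angular factors for $l=1$ and $l=2$ have opposite signs at $z=1$ \cite{LHCbD}. Hence $d^\pm=-0.27\sqrt{1\mp0.468}\,\mathrm e^{\mathrm i\phi^\pm}$, or
\begin{equation}
d^+=-0.196-0.017\mathrm i,\quad d^-=-0.197-0.261\mathrm i .
\end{equation}

The value of $n$ tests the CP-even part of the sum rule. Continuing the $\rho^0$ to $s=0$ with the Gounaris-Sakurai formula \cite{GS} gives 0.92. The $\rho(1450)$ of Ref.~\cite{LHCbL}, treated as a pole with Eq.~(\ref{ff}), adds a real part of about $-0.14$. We thus expect $n\simeq0.8$. Equation~(\ref{fb}) gave 0.64 in Model 1 and 0.76 in Model 2.

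\section{Conclusion and discussion}

We derived the sum rule (\ref{sr}), which ties the $\pi^+\pi^-$ partial waves of $B^\pm\to\pi^+\pi^-\pi^\pm$ to $B^\pm\to\pi^\pm\pi^0$. It follows from chiral symmetry and the form of the factorization formula, to any order in $\alpha_s$ at which that formula holds. It requires the $P$-wave penguin amplitude to be cancelled by the other waves at one kinematic point. This explains why large localized asymmetries can accompany a vanishing asymmetry in $B^\pm\to\rho^0\pi^\pm$.

Saturating the sum rule with the lowest waves, we obtained the asymmetries at positive and negative $\cos\theta$ which Ref.~\cite{Wang} left open. In contrast to Refs.~\cite{Ded,ZGY,Nog,Klein,Wei,Cheng}, the CP-odd part of the $S$ wave was neither adjusted nor calculated from a model of the $f_0(500)$.

The numbers in Table~\ref{res} are estimates and are less firm than the sum rule. They rest on assumptions (i)--(iii) and on the neglect of the penguin in $B\to\omega\pi$. If (i) or (ii) fails, a remainder must be added to Eq.~(\ref{w}), and only its real CP-even part is absorbed in $n$. We have no rigorous bound on this remainder.

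Its size can be judged from the known resonances. The $f_2(1270)$ changes the CP-odd part of $w^\pm$ from 0.26 to 0.38, and the $\rho(1450)$ would change it by about 0.04. We therefore assign an uncertainty of about 50\% to the magnitudes; $A_{\rm I}$ is also sensitive to $\delta$. We neglected pion mass corrections to the sum rule and power corrections, among them the crossed $\rho^0$ band and the isospin-2 $S$ wave. The latter was found to be important in $B^\pm\to K^\pm\pi^+\pi^-$ \cite{Heuser}.

A sharper test does not need our truncation. The source constants of a dispersive amplitude analysis are the $g_l^\pm(0)$, so Eq.~(\ref{split}) can be imposed on such an analysis or checked with it. In particular, $|\sum_lg_l^+(0)|$ and $|\sum_lg_l^-(0)|$ should be equal and should be given by the $B^\pm\to\pi^\pm\pi^0$ rate.

\end{document}
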